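\documentclass[leqno,11pt]{amsart}

\usepackage{bm}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathscr J}
\newcommand{\Sing}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}s}
\DeclareMathOperator*{\esssup}{ess\,sup}
\allowdisplaybreaks[4]

\begin{document}

\title[A short proof of a regularity criterion for 3D MHD]
{A short proof of the Serrin--type criterion for the 3D MHD equations in terms of $u_3$ and $b_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Qian and Zhang proved that a suitable weak solution of the 3D MHD equations is regular at $(0,0)$ if
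$$
u_{3}\in L^{p_{0},1}(-1,0;L^{q_{0}}(B(2))),\quad b_{3}\in L^{p_{1},1}(-1,0;L^{q_{1}}(B(2))),
$$
where $\frac{2}{p_i}+\frac{3}{q_i}=1$ and $3<q_i<\infty$. We give a short proof of this theorem. The local energy inequality and one commutator estimate for the pressure bound the energy on horizontal planes. The same inequality then makes a weighted space-time $L^4$ integral converge, and the smallness of its tail gives regularity. The proof needs no dyadic decomposition, no blow-up limit and no separate study of solutions with $u_3=b_3=0$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the incompressible magnetohydrodynamics (MHD) system in $\R^3$ with unit viscosity and resistivity,
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\partial_{t}\bm{u}+\bm{u}\cdot\nabla \bm{u}-\Delta \bm{u}+\nabla \pi=\bm{b}\cdot\nabla \bm{b},\\
&\partial_{t}\bm{b}+\bm{u}\cdot\nabla\bm{b}-\Delta\bm{b}=\bm{b}\cdot\nabla\bm{u},\\
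&\nabla\cdot \bm{u}=\nabla\cdot\bm{b}=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $\bm u=(u_1,u_2,u_3)$, the magnetic field $\bm b=(b_1,b_2,b_3)$ and the pressure $\pi$. Weak solutions exist for all time and strong solutions for a short time, by the work of Duvaut and Lions \cite{DL} and of Sermange and Temam \cite{ST}.

For $\bm b=0$ one recovers the Navier--Stokes equations. There a Leray--Hopf solution is regular as soon as $\bm u\in L^p_tL^q_x$ with $\frac2p+\frac3q=1$ and $3\leqslant q\leqslant\infty$; see \cite{Prodi,Serrin,ESS}. Conditions on $u_3$ alone go back to Neustupa and Penel \cite{NP}. Chae and Wolf \cite{CW} showed that $u_3\in L^p_tL^q_x$ with $\frac2p+\frac3q<1$ is enough. Wang, Wu and Zhang \cite{WWZ} reached the scaling invariant condition
$$
u_3\in L^{p,1}_tL^q_x,\qquad \frac2p+\frac3q=1,\quad 3<q<\infty,
$$
in which $L^{p,1}$ is a Lorentz space. An account of later criteria in Sobolev and Besov spaces is given in \cite{GXZ}.

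For the full system \eqref{MHD}, the Serrin condition on $\bm u$ with $q>3$ suffices without any hypothesis on $\bm b$ \cite{HXa,Zhou}. Chen, Qian and Zhang \cite{CQZ} carried the criterion of \cite{WWZ} over to \eqref{MHD}, with hypotheses on $u_3$ and $b_3$. A recent criterion of Guo \cite{Guo} allows unequal viscosity and resistivity, but asks for Sobolev regularity of these two components and for control of one component of the current.

We work with the same class of solutions as \cite{CQZ}. Write
$$
\bm w=(\bm u,\bm b)\in\R^6,\qquad \bm V=(|\bm w|^2+2\pi)\,\bm u-2(\bm u\cdot\bm b)\,\bm b,
$$
so that $\bm V$ is the energy flux.

\begin{defn}
A triple $(\bm u,\bm b,\pi)$ is a suitable weak solution of \eqref{MHD} in $\R^3\times(-1,0)$ when it has the following properties:
\begin{enumerate}
\item $\bm w\in L^\infty(-1,0;L^2(\R^3))\cap L^2(-1,0;H^1(\R^3))$ and $\pi\in L^{\frac32}(\R^3\times(-1,0))$;
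\item it is a distributional solution of \eqref{MHD};
\item for all $0\leqslant\varphi\in C_c^\infty(\R^3\times(-1,0))$ and $t\in(-1,0)$,
\begin{multline}\label{LEI}
\int_{\R^3}(|\bm w|^2\varphi)(x,t)\dx+2\int_{-1}^t\!\int_{\R^3}|\nabla\bm w|^2\varphi\dx\ds\\
\leqslant\int_{-1}^t\!\int_{\R^3}\big(|\bm w|^2(\partial_s+\Delta)\varphi+\bm V\cdot\nabla\varphi\big)\dx\ds .
\end{multline}
\end{enumerate}
A point of $\R^3\times(-1,0]$ is regular if $\bm w$ is essentially bounded in a relative neighborhood of it. The other points form the singular set $\Sing$, which is relatively closed.
\end{defn}

Our purpose is to give a short proof of the main theorem of \cite{CQZ}.

\begin{thm}[Chen--Qian--Zhang]\label{main}
Let $3<q_0,q_1<\infty$ and $\frac2{p_0}+\frac3{q_0}=\frac2{p_1}+\frac3{q_1}=1$. Then $(0,0)$ is a regular point of every suitable weak solution of \eqref{MHD} in $\R^3\times(-1,0)$ for which
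\begin{equation}\label{hyp}
u_3\in L^{p_0,1}(-1,0;L^{q_0}(B(2))),\qquad b_3\in L^{p_1,1}(-1,0;L^{q_1}(B(2))).
\end{equation}
\end{thm}

\begin{rem}
The proof in \cite{CQZ}, which is the only earlier one we know, has two stages. The first bounds the scaled energies, using a double dyadic decomposition of the pressure term and an iteration over radii. The second passes to a blow-up limit with $u_3=b_3=0$, proves that such limits are regular by estimates for the Els\"asser variables, and concludes by the stability of singularities.

We replace the first stage by a single inequality $M\leqslant C+\frac12M$, where $M$ is the largest local energy on a horizontal plane. The second stage is not needed. The dissipation term in the same estimate controls one convergent integral over all scales, so the scaled $L^3$ norm of $\bm w$ is not only bounded but tends to zero. From regularity theory we import only the classical facts in Lemma \ref{CKN}, both of which are also used in \cite{CQZ}.
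\end{rem}

\begin{rem}
Several ingredients are borrowed. The one-dimensional backward heat kernel was introduced as a test function by Chae and Wolf \cite{CW}, on the model of \cite{CKN}. Wang, Wu and Zhang \cite[Section 2]{WWZ} bounded the energy on planes for a toy model without pressure, and pointed to the nonlocal pressure as the obstacle to doing so for the true equations. Lemma \ref{pressure} removes this obstacle. It moves a weight across a singular integral, a device that goes back to Stein \cite{Stein}. Working at a first singular point inside a regular shell is an idea of \cite{NP}; see also \cite{KRZ} and \cite[Section 4]{CQZ}. Drawing smallness from the tail of a weighted dissipation integral is familiar from monotonicity formulas, as in \cite{GK}.
\end{rem}

Section \ref{sec2} fixes notation and records the property of Lorentz spaces that we need. The weighted $L^4$ bound is proved in Section \ref{sec3}, and Theorem \ref{main} is deduced from it in Section \ref{sec4}. The appendix contains the facts on partial regularity.

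\section{Notations and Preliminary}\label{sec2}

We write $x=(x',x_3)$ with $x'\in\R^2$. The open ball of center $x_0$ and radius $r$ is $B(x_0,r)$, and $B(r)=B(0,r)$. For $z_0=(x_0,t_0)$, put $Q(z_0,r)=B(x_0,r)\times(t_0-r^2,t_0)$. Integrals in $x$ and norms $\|\cdot\|_q$ are taken over $\R^3$ unless a domain is shown, and $q'=\frac q{q-1}$. For a function $g$ on $\R^3$, set
$$
[g]=\esssup_{x_3\in\R}\int_{\R^2}|g(x',x_3)|\dx'.
$$
The letter $c$ denotes positive constants that depend only on the Lebesgue exponents. Constants $C$ may also depend on the solution and on the sets and cut-off functions fixed in the argument.

Let $G_\tau(y)=(4\pi\tau)^{-\frac12}e^{-\frac{y^2}{4\tau}}$ be the heat kernel on $\R$. For $a\in\R$ and $s<\sigma$, define
$$
\Phi(x,s)=\Phi_{a,\sigma}(x,s)=G_\tau(x_3-a),\qquad \tau=\sigma-s .
$$
Then $(\partial_s+\Delta)\Phi=0$ and $\nabla\Phi=(0,0,\partial_3\Phi)$.

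For a matrix field $g$, let $\J(g)=\sum_{j,k}(-\Delta)^{-1}\partial_j\partial_kg_{jk}$. This operator is bounded on $L^r(\R^3)$ for $1<r<\infty$. Apart from a multiple of $\operatorname{tr}g$, it is a principal value convolution with a kernel bounded by $c|x|^{-3}$. In particular,
\begin{equation}\label{far}
|\J(g)(x)|\leqslant c\operatorname{dist}(x,\operatorname{supp}g)^{-3}\|g\|_1 .
\end{equation}
For almost every time,
\begin{equation}\label{pi}
\pi=\J(F),\qquad F=\bm u\otimes\bm u-\bm b\otimes\bm b,\qquad |F|\leqslant|\bm w|^2 .
\end{equation}
Indeed, the divergence of the first equation in \eqref{MHD} shows that $\pi-\J(F)$ is harmonic, and this function belongs to $L^{\frac32}(\R^3)$.

The hypothesis \eqref{hyp} enters only through the next lemma. Put
$$
f_0(s)=\|u_3(s)\|_{L^{q_0}(B(2))},\qquad f_1(s)=\|b_3(s)\|_{L^{q_1}(B(2))},
$$
and, again with $\tau=\sigma-s$,
$$
\beta_\sigma(s)=\sum_{i=0,1}\Big(\tau^{\frac1{p_i}-1}f_i(s)+\tau^{\frac{q_i'}{p_i}-1}f_i(s)^{q_i'}\Big).
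$$

\begin{lem}\label{lorentz}
Assume \eqref{hyp}. For every $\varepsilon>0$ there is $\ell>0$ such that $\int_{t_*}^t\beta_\sigma\ds\leqslant\varepsilon$ whenever $-1<t_*<t<0$, $t-t_*\leqslant\ell$ and $\sigma>t$.
\end{lem}

\begin{proof}
Drop the index $i$, let $\lambda\in\{1,q'\}$, and let $f^*$ be the decreasing rearrangement of $f$. Since $\lambda<2<p$, the function $\tau^{\frac\lambda p-1}$ is decreasing. The Hardy--Littlewood rearrangement inequality gives
$$
\int_{t_*}^t(\sigma-s)^{\frac\lambda p-1}f(s)^\lambda\ds\leqslant\int_0^\ell\big(\tau^{\frac1p}f^*(\tau)\big)^\lambda\,\frac{{\rm d}\tau}\tau .
$$
The last integral converges because $f\in L^{p,1}\subset L^{p,\lambda}$, so it tends to zero with $\ell$.
\end{proof}

\section{A Key Lemma}\label{sec3}

This section is devoted to the following estimate up to a first singular time.

\begin{lem}\label{key}
Let $(\bm u,\bm b,\pi)$ be as in Theorem \ref{main}, and let $0<\rho<R<2$ and $-1<t_1<t_0\leqslant0$. Put $\Sigma=B(R)\setminus B(\rho)$. Suppose that $\bm w$ is bounded on $\Sigma\times(t_1,t_0)$, and on $B(R)\times(t_1,T)$ for each $T<t_0$. Then
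\begin{equation}\label{L4}
\sup_{a\in\R,\ t_0\leqslant\sigma\leqslant1}\ \int_{t_1}^{t_0}\!\int_{B(R)}|\bm w|^4\,\Phi_{a,\sigma}\dx\ds<\infty .
\end{equation}
\end{lem}

We first prove two inequalities at a fixed time, neither of which uses the equations. In both, $3<q<\infty$, $\frac2p+\frac3q=1$, and $\Phi=G_\tau(x_3-a)$ with $\tau>0$.

\subsection{Estimates for nonlinear terms}

\begin{lem}\label{nonlinear}
Let $\bm v\in H^1(\R^3)$ satisfy $[|\bm v|^2]\leqslant M$, and put $D=\int|\nabla\bm v|^2\Phi\dx$. Then
\begin{align}
\int|\bm v|^4\Phi\dx&\leqslant cMD,\label{lady}\\
\big\||\bm v|^2\partial_3\Phi\big\|_{q'}&\leqslant cD^{\frac1q}\big(M\tau^{\frac{q'}p-1}\big)^{\frac1{q'}}.\label{conv}
\end{align}
\end{lem}

\begin{proof}
On almost every horizontal plane, Ladyzhenskaya's inequality gives
$$
\int_{\R^2}|\bm v|^4\dx'\leqslant c\int_{\R^2}|\bm v|^2\dx'\int_{\R^2}|\nabla\bm v|^2\dx'\leqslant cM\int_{\R^2}|\nabla\bm v|^2\dx'.
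$$
Multiplying by $\Phi$ and integrating in $x_3$ proves \eqref{lady}. Next let $\frac1\kappa=1-\frac2q$, so that $\frac1{q'}=\frac1q+\frac1\kappa$, and write
$$
|\bm v|^2\partial_3\Phi=\big(|\bm v|^4\Phi\big)^{\frac1q}\cdot|\bm v|^{\frac2\kappa}\,\Phi^{-\frac1q}\partial_3\Phi .
$$
By H\"older's inequality and \eqref{lady},
$$
\big\||\bm v|^2\partial_3\Phi\big\|_{q'}\leqslant(cMD)^{\frac1q}M^{\frac1\kappa}\big\|G_\tau^{-\frac1q}G_\tau'\big\|_{L^\kappa(\R)} .
$$
The function in the last norm is a Gaussian times a linear function. By scaling, its norm is $c\tau^{-1+\frac1{2q}+\frac1{2\kappa}}=c\tau^{\frac1p-\frac1{q'}}$. This proves \eqref{conv}.
\end{proof}

\subsection{Estimates for the pressure}

\begin{lem}\label{pressure}
For every bounded matrix field $g$ with compact support,
\begin{equation}\label{comm}
\|\J(g)\,\partial_3\Phi\|_{q'}\leqslant c\|g\,\partial_3\Phi\|_{q'}+c\,[g]\,\tau^{\frac1p-1}.
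\end{equation}
\end{lem}

\begin{proof}
Put $\omega(x_3)=\partial_3\Phi$ and $H=\omega\J(g)-\J(\omega g)$. Since $\|\J(\omega g)\|_{q'}\leqslant c\|\omega g\|_{q'}$, it remains to estimate $H$. The kernel bound gives
$$
|H(x)|\leqslant c\int_\R|\omega(x_3)-\omega(x_3-h)|\int_{\R^2}\frac{|g(y',x_3-h)|}{(|x'-y'|^2+h^2)^{\frac32}}\dy'\dd h .
$$
The $L^{q'}(\R^2)$ norm of $(|\cdot|^2+h^2)^{-\frac32}$ is $c|h|^{-1-\frac2q}$. By Young's convolution inequality, the inner integral therefore has $L^{q'}$ norm in $x'$ at most $c[g]|h|^{-1-\frac2q}$. Minkowski's inequality, first in $x'$ and then in $x_3$, yields
$$
\|H\|_{q'}\leqslant c\,[g]\int_\R\|\omega-\omega(\cdot-h)\|_{L^{q'}(\R)}\,|h|^{-1-\frac2q}\dd h .
$$
The norm under the integral is at most
$$
\min\big\{2\|\omega\|_{L^{q'}(\R)},\,|h|\,\|\omega'\|_{L^{q'}(\R)}\big\}\leqslant c\tau^{\frac1{2q'}-1}\min\{1,|h|\tau^{-\frac12}\}.
$$
As $0<\frac2q<1$, the integral converges and is at most $c\tau^{\frac1{2q'}-1-\frac1q}=c\tau^{\frac1p-1}$.
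\end{proof}

\subsection{The proof of Lemma \ref{key}}

\begin{proof}
\emph{Step 1: the cut-off.}
Let $t_*\in(t_1,t_0)$; it will be fixed in Step 3. Take $\psi\in C_c^\infty(B(R);[0,1])$ equal to $1$ near $\overline{B(\rho)}$. Take $\eta\in C^\infty(\R;[0,1])$ equal to $0$ for $s\leqslant t_*$ and to $1$ for $s\geqslant\frac12(t_*+t_0)$. Set
$$
\zeta(x,s)=\psi(x)\eta(s),\qquad \bm v=\zeta\bm w .
$$
By hypothesis, $\bm w$ is bounded on the part of $B(R)\times(t_1,t_0)$ where $\zeta$ is not locally equal to $1$. Hence, for times in $(t_1,t_0)$,
\begin{equation}\label{compare}
\one_{B(R)}|\bm w|^2\leqslant|\bm v|^2+C\one_{B(R)},\qquad
|\nabla\bm v|^2\leqslant2\zeta^2|\nabla\bm w|^2+C\one_{B(R)} .
\end{equation}
For $T\in(t_*,t_0)$, the hypothesis also shows that
$$
M=M(T)=\esssup_{t_*<s<T}\,[|\bm v(s)|^2]
$$
is finite. Let $t_*<t<T$, $t<\sigma\leqslant1$ and $a\in\R$, and put
$$
\Phi=\Phi_{a,\sigma},\qquad D(s)=\int|\nabla\bm v|^2\Phi\dx .
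$$
No constant below depends on $T$, $t$, $\sigma$ or $a$. Note that $0<\tau\leqslant2$ for $t_*<s\leqslant t$.

We use \eqref{LEI} with $\varphi=\zeta^2\Phi$, cut off smoothly after time $t$. Because $(\partial_s+\Delta)\Phi=0$, the integrand on the right side is
$$
\zeta^2V_3\,\partial_3\Phi+\Big\{|\bm w|^2\big(\Phi\,(\partial_s+\Delta)\zeta^2+2\,\partial_3(\zeta^2)\,\partial_3\Phi\big)+\Phi\,\bm V\cdot\nabla\zeta^2\Big\}.
$$
Each term in braces contains a derivative of $\zeta$, so their sum is bounded by
$$
C\one_{B(R)}(\Phi+|\partial_3\Phi|)+C\Phi\,|\pi||\nabla\psi| .
$$
Write $\pi=\J(\one_\Sigma F)+\J(\one_{\R^3\setminus\Sigma}F)$. Uniformly in time, the first part is bounded in $L^2$, and the second is bounded on $\operatorname{supp}\nabla\psi$ by \eqref{far} and $\bm w\in L^\infty_tL^2_x$. Thus $\int|\pi||\nabla\psi|\dx\leqslant C$. Since $\|G_\tau\|_{L^\infty(\R)}+\|G_\tau'\|_{L^1(\R)}=c\tau^{-\frac12}$, the space integral of the braces is at most $C\tau^{-\frac12}$, and its time integral is at most $C$. Using \eqref{compare} on the left side of \eqref{LEI}, we arrive at
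\begin{equation}\label{energy}
\int(|\bm v|^2\Phi)(x,t)\dx+\int_{t_*}^tD\ds\leqslant C+\int_{t_*}^t\!\int\zeta^2|V_3\,\partial_3\Phi|\dx\ds .
\end{equation}

\emph{Step 2: the vertical flux.}
Fix $s\in(t_*,t)$ outside a null set. Let $g=\one_{B(R)}F$, and let $(p,q)$ be either of the pairs $(p_i,q_i)$. By \eqref{far} and \eqref{pi}, we have $|\pi|\leqslant|\J(g)|+C$ on $\operatorname{supp}\psi$. By \eqref{compare},
$$
|g|\leqslant|\bm v|^2+C\one_{B(R)},\qquad [g]\leqslant M+C .
$$
Moreover, $\|\one_{B(R)}\partial_3\Phi\|_{q'}\leqslant c\tau^{\frac1{2q'}-1}\leqslant c\tau^{\frac1p-1}$. Lemma \ref{pressure} and then \eqref{conv} give
\begin{align*}
\big\|\zeta^2(|\bm w|^2+2|\pi|)\,\partial_3\Phi\big\|_{q'}
&\leqslant c\big\||\bm v|^2\partial_3\Phi\big\|_{q'}+(cM+C)\tau^{\frac1p-1}\\
&\leqslant cD^{\frac1q}\big(M\tau^{\frac{q'}p-1}\big)^{\frac1{q'}}+(cM+C)\tau^{\frac1p-1}.
\end{align*}
Now $|V_3|\leqslant(|\bm w|^2+2|\pi|)(|u_3|+|b_3|)$. By the inequalities of H\"older and Young,
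\begin{align}
\int\zeta^2|V_3\,\partial_3\Phi|\dx
&\leqslant\sum_{i=0,1}f_i\,\big\|\zeta^2(|\bm w|^2+2|\pi|)\,\partial_3\Phi\big\|_{q_i'}\notag\\
&\leqslant\tfrac12D+(c_0M+C)\beta_\sigma .\label{flux}
\end{align}
Here $c_0$ depends only on $q_0$ and $q_1$. In particular, it does not depend on $t_*$.

\emph{Step 3: absorption.}
By Lemma \ref{lorentz}, we can fix $t_*$ so close to $t_0$ that $c_0\int_{t_*}^t\beta_\sigma\ds\leqslant\frac12$ for all $t\in(t_*,t_0)$ and $\sigma>t$. Then \eqref{energy} and \eqref{flux} give
\begin{equation}\label{closed}
\int(|\bm v|^2\Phi)(x,t)\dx+\frac12\int_{t_*}^tD\ds\leqslant C+\frac12M .
\end{equation}
The first term equals $(G_{\sigma-t}*U)(a)$, where $U(x_3)=\int_{\R^2}|\bm v(x',x_3,t)|^2\dx'$. As $\sigma\downarrow t$, it converges to $U(a)$ for almost every $a$. Taking the essential supremum over $a\in\R$ and $t\in(t_*,T)$, we find
$$
M\leqslant C+\tfrac12M .
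$$
Since $M$ is finite, $M(T)\leqslant2C$ for all $T<t_0$.

Finally, let $\sigma\in[t_0,1]$. Letting $t$ and $T$ tend to $t_0$ in \eqref{closed} gives $\int_{t_*}^{t_0}D\ds\leqslant C$. By \eqref{lady}, and because $\bm v=0$ for $s\leqslant t_*$,
$$
\int_{t_1}^{t_0}\!\int|\bm v|^4\Phi\dx\ds\leqslant C .
$$
Together with \eqref{compare} and $\int_{B(R)}\Phi\dx\leqslant c$, this proves \eqref{L4}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Suppose that $(0,0)\in\Sing$. By Lemmas \ref{CKN} and \ref{vanish}, the set $\Sing$ has one-dimensional Hausdorff measure zero. Its images under the Lipschitz maps $(x,t)\mapsto|x|$ and $(x,t)\mapsto t$ are therefore null sets. So we can choose $R\in(1,2)$ and $t_1\in(-1,0)$ such that $\Sing$ meets neither $\{|x|=R\}$ nor $\{t=t_1\}$.

The set $K=\Sing\cap(\overline{B(R)}\times[t_1,0])$ is compact and nonempty. Let $z_0=(x_0,t_0)$ be a point of $K$ with $t_0$ minimal. Then $t_0>t_1$, and $K\subset B(\rho)\times[t_0,0]$ for some $\rho<R$. Since $\bm w$ is bounded on every compact set of regular points, Lemma \ref{key} applies.

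Let $a$ be the third coordinate of $x_0$, and fix $\theta\in(0,1)$. For $r<1$ so small that $Q(z_0,r)\subset B(R)\times(t_1,t_0)$, divide this cylinder into
$$
Q_r^-=Q(z_0,r)\cap\{s<t_0-\theta r^2\},\qquad Q_r^+=Q(z_0,r)\setminus Q_r^- .
$$
On $Q_r^+$ we have $r^{-1}\leqslant c\,\Phi_{a,t_0+r^2}$. Hence \eqref{L4} gives
$$
r^{-1}\int_{Q_r^+}|\bm w|^4\dx\ds\leqslant C,
$$
with $C$ independent of $r$ and $\theta$. On $Q_r^-$ we have $r^{-1}\leqslant c\,e^{\frac1{4\theta}}\Phi_{a,t_0}$. The function $|\bm w|^4\Phi_{a,t_0}$ does not depend on $r$, and by \eqref{L4} it is integrable on $B(R)\times(t_1,t_0)$. Therefore
$$
r^{-1}\int_{Q_r^-}|\bm w|^4\dx\ds\leqslant c\,e^{\frac1{4\theta}}\int_{Q(z_0,r)}|\bm w|^4\Phi_{a,t_0}\dx\ds\longrightarrow0\qquad(r\to0).
$$
Since $|Q_r^-|\leqslant cr^5$ and $|Q_r^+|\leqslant c\theta r^5$, H\"older's inequality gives
$$
r^{-2}\int_{Q(z_0,r)}|\bm w|^3\leqslant c\Big(r^{-1}\int_{Q_r^-}|\bm w|^4\Big)^{\frac34}+c\,\theta^{\frac14}\Big(r^{-1}\int_{Q_r^+}|\bm w|^4\Big)^{\frac34}.
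$$
Letting $r\to0$ and then $\theta\to0$, we obtain
$$
\lim_{r\to0}r^{-2}\int_{Q(z_0,r)}|\bm w|^3\dx\ds=0 .
$$
By Lemma \ref{vanish}, the point $z_0$ is regular. This contradicts $z_0\in\Sing$ and proves the theorem.\qed

\appendix
\section{}

Here $(\bm u,\bm b,\pi)$ is any suitable weak solution of \eqref{MHD} in $\R^3\times(-1,0)$. For a cylinder $Q(z_0,r)\subset\R^3\times(-1,0)$, put
$$
A(r)=r^{-2}\int_{Q(z_0,r)}|\bm w|^3\dx\ds,\qquad P(r)=r^{-2}\int_{Q(z_0,r)}|\pi|^{\frac32}\dx\ds .
$$
The first lemma is the MHD form of the Caffarelli--Kohn--Nirenberg theory \cite{CKN}.

\begin{lem}[\cite{HX,Vyalov}; see also \cite{MNS}]\label{CKN}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $\varepsilon_0>0$ such that $A(r)+P(r)<\varepsilon_0$ implies $\bm w\in L^\infty(Q(z_0,\frac r2))$.
\item The points $z_0\in\R^3\times(-1,0]$ such that $\bm w$ is unbounded on every cylinder $Q(z_0,r)$ form a set of one-dimensional Hausdorff measure zero.
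\end{enumerate}
\end{lem}

Part (2) includes the final time. It follows by Vitali's covering lemma from the criterion that $\limsup_{r\to0}r^{-1}\int_{Q(z_0,r)}|\nabla\bm w|^2$ be small \cite[Proposition 7.1]{HX}, and this criterion involves only backward cylinders.

The following consequence of part (1) is well known; compare \cite[Proposition 7.1]{HX}. We include the proof, since we need boundedness in a neighborhood of $z_0$ and not only in a backward cylinder.

\begin{lem}\label{vanish}
If $A(r)\to0$ as $r\to0$, then $z_0$ is regular. In particular, the set in Lemma \ref{CKN}\,{\rm(2)} is $\Sing$.
\end{lem}

\begin{proof}
By \eqref{pi}, the function $\pi-\J(\one_{B(x_0,r)}F)$ is harmonic in $B(x_0,r)$. The mean value property and the boundedness of $\J$ on $L^{\frac32}$ give, for $0<\gamma\leqslant\frac12$,
$$
\int_{B(x_0,\gamma r)}|\pi|^{\frac32}\dx\leqslant c\gamma^3\int_{B(x_0,r)}|\pi|^{\frac32}\dx+c\int_{B(x_0,r)}|\bm w|^3\dx .
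$$
Thus $P(\gamma r)\leqslant c\gamma P(r)+c\gamma^{-2}A(r)$. If $\gamma$ is fixed with $c\gamma\leqslant\frac12$, it follows that $P(\gamma^kr)\to0$ as $k\to\infty$. So $A+P<\varepsilon_0$ at some radius. When $t_0<0$, this strict inequality persists after a small increase of $t_0$. Hence, whether $t_0<0$ or $t_0=0$, Lemma \ref{CKN}\,(1) bounds $\bm w$ in a relative neighborhood of $z_0$.

For the last assertion, note that $A(r)=O(r^3)$ if $\bm w$ is bounded on some cylinder $Q(z_0,r_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{CW} D. Chae and J. Wolf, On the Serrin-type condition on one velocity component for the Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1323--1347.

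\bibitem{CQZ} H. Chen, C. Qian and T. Zhang, Serrin-type regularity criteria for the 3D MHD equations via one velocity component and one magnetic component, \emph{Calc. Var. Partial Differential Equations} 61 (2022); arXiv:2107.02348.

\bibitem{DL} G. Duvaut and J.-L. Lions, In\'equations en thermo\'elasticit\'e et magn\'etohydrodynamique, \emph{Arch. Rational Mech. Anal.} 46 (1972), 241--279.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003), 211--250.

\bibitem{GK} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 297--319.

\bibitem{Guo} M. Guo, Moving one-component regularity criteria for the 3D incompressible MHD equations, arXiv:2606.07236.

\bibitem{GXZ} M. Guo, S. Xiong and C. Zhao, A critical one-component regularity criteria for the three-dimensional Navier--Stokes equations, arXiv:2609.34637.

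\bibitem{HXa} C. He and Z. Xin, On the regularity of weak solutions to the magnetohydrodynamic equations, \emph{J. Differential Equations} 213 (2005), 235--254.

\bibitem{HX} C. He and Z. Xin, Partial regularity of suitable weak solutions to the incompressible magnetohydrodynamic equations, \emph{J. Funct. Anal.} 227 (2005), 113--152.

\bibitem{KRZ} I. Kukavica, W. Rusin and M. Ziane, An anisotropic partial regularity criterion for the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 19 (2017), 123--133.

\bibitem{MNS} A. Mahalov, B. Nicolaenko and T. Shilkin, $L_{3,\infty}$-solutions to the MHD equations, \emph{J. Math. Sci. (N.Y.)} 143 (2007), 2911--2923.

\bibitem{NP} J. Neustupa and P. Penel, Regularity of a suitable weak solution to the Navier--Stokes equations as a consequence of regularity of one velocity component, in \emph{Applied Nonlinear Analysis}, Kluwer/Plenum, New York, 1999, 391--402.

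\bibitem{Prodi} G. Prodi, Un teorema di unicit\`a per le equazioni di Navier--Stokes, \emph{Ann. Mat. Pura Appl.} 48 (1959), 173--182.

\bibitem{ST} M. Sermange and R. Temam, Some mathematical questions related to the MHD equations, \emph{Comm. Pure Appl. Math.} 36 (1983), 635--664.

\bibitem{Serrin} J. Serrin, On the interior regularity of weak solutions of the Navier--Stokes equations, \emph{Arch. Rational Mech. Anal.} 9 (1962), 187--195.

\bibitem{Stein} E. M. Stein, Note on singular integrals, \emph{Proc. Amer. Math. Soc.} 8 (1957), 250--254.

\bibitem{Vyalov} V. Vyalov, Partial regularity of solutions to the magnetohydrodynamic equations, \emph{J. Math. Sci. (N.Y.)} 150 (2008), 1771--1786.

\bibitem{WWZ} W. Wang, D. Wu and Z. Zhang, Scaling-invariant Serrin criterion via one velocity component for the Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024). Section numbers refer to arXiv:2005.11906.

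\bibitem{Zhou} Y. Zhou, Remarks on regularities for the 3D MHD equations, \emph{Discrete Contin. Dyn. Syst.} 12 (2005), 881--886.

\end{thebibliography}

\end{document}
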